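# Reachability Logics of Bounded Space: Undecidability and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial model checkers evaluate reachability formulas on digital images and on polyhedra. Reachability has complete and decidable axiomatisations when the underlying space may vary with the formula. We study the case in which the shape of space is given. In every dimension $d\ge2$, the logic of finite images and the logic of each compact polyhedron are undecidable and have no recursive axiomatisation. No "one step" operator is needed. With arbitrary regions, the same holds for path reachability and for the topological *until*. From dimension three on, we describe the logics exactly. Convex polyhedra, and images with diagonal adjacency, have the reachability logic of the finite simply connected graphs. The logic of a compact manifold $M$ is included in that of a compact manifold $N$ if and only if some continuous map sends $\pi_1(M)$ onto a subgroup of finite index in $\pi_1(N)$. For infinite images, decidability is restored.

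## 1 Introduction

A spatial model checker answers questions about one picture. Its users soon need answers about all pictures: whether a specification can be met, or whether two queries always select the same pixels. These are questions about the *logic* of a class of spaces, that is, its set of valid formulas. For the closure operator alone, McKinsey and Tarski [16] showed that every Euclidean space and every cube has the logic S4. The Spatial Logic for Closure Spaces (SLCS) of Ciancia, Latella, Loreti and Massink [7] added a spatial *until*, and with it reachability. Its descendants are used on medical images [6] and on 3D meshes [5].

Reachability has been axiomatised, and proved decidable, over the class of all polyhedra [4] and over the class of all metric spaces [13]. These theorems build a different space for each formula. An image, however, is always a box, and formulas can tell the difference. For example, take five colours numbered modulo 5. Require each region of colour $i$ to touch regions of colours $i-1$ and $i+1$, and no others. This holds on a ring of five nodes, and on an infinite striped plane. It holds in no finite image. In a box the colours can be unwound to integers, and a region with the greatest integer lacks a neighbour.

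In this paper, we show that this obstruction belongs to the fundamental group, and we determine its consequences. First, it encodes the word problem for groups. No recursive system of axioms captures reachability on images, on convex polyhedra, or on any fixed compact polyhedron, as soon as the dimension is at least two (Theorem 4.3). Second, from dimension three on it is the only obstruction for the reachability fragment (Theorem 5.4). This identifies the graphs that occur as region adjacency graphs, or as minimal models, of 3D images. Third, we classify the logics of all compact piecewise linear manifolds of dimension at least three, with arbitrary regions (Theorem 6.2). These logics do not depend on the dimension. They record exactly which maps between manifolds are surjective on fundamental groups up to finite index.

**Related work.** Without reachability, the logic of a space is insensitive to its global shape. This is so for S4 with the universal modality on connected metric spaces without isolated points [18]. In polyhedral semantics, the modal logic of convex polyhedra is finitely axiomatised [1], and that of a manifold depends only on its dimension [9]. The topological until is due to Aiello and van Benthem [2,3].

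The closest undecidability results are those of Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev [14], which exploit planarity and unicoherence. Their languages can assert that a region is connected. Our reachability fragment cannot, since its formulas are invariant under coverings. With the one-step operator of SLCS, tiling problems can be encoded in images by counting pixels. Our formulas are invariant under magnification, so that route is closed too.

Several of our tools come from topology. The finite index condition appears in Smale's work on open maps [19], and Walsh [21,22] proved it sufficient for the existence of such maps. We use Walsh's theorem for arbitrary regions. Theorem 5.3 is a discrete counterpart of his theorem on monotone maps, which we prove directly by adapting Stallings' folds [20]. The pictures of Section 4 are van Kampen diagrams [15]. Contractibility of loops has also been used to prove undecidability in distributed computing [12].

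## 2 Spaces and logics

In this section we fix three kinds of models and three languages. Graphs are undirected and connected, and are viewed as quasi-discrete closure spaces. We write $u\sim v$ when $u=v$ or $uv$ is an edge. A *walk* is a finite sequence in which consecutive entries are related by $\sim$. In a graph, "path" means walk. Polyhedra are compact and connected. A *manifold* is a compact connected piecewise linear manifold, possibly with boundary.

**Definition 2.1.** A *model* is a space with a set of points for each proposition letter.

1. For $1\le k\le d$, a *$d$-dimensional image with $k$-adjacency* is a model on a finite box in $\mathbb Z^d$. Two points are adjacent when they differ in at most $k$ coordinates, and by at most 1 in each.
2. A *topological model* is a model on a topological space, with arbitrary regions.
3. A *polyhedral model* is a model on a polyhedron in which each letter denotes a union of open simplices of one triangulation $T$. Its *cell graph* $\Gamma_T$ has the simplices of $T$ as vertices, with $\sigma\sim\tau$ when one is a face of the other.

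Thus $k=1$ gives the usual 4- and 6-adjacency, and $k=d$ gives 8- and 26-adjacency.

**Definition 2.2.** The *reachability logic* RL has the grammar
$$\Phi::=p\mid\top\mid\neg\Phi\mid\Phi\wedge\Phi\mid \mathsf R(\Phi,\Phi).$$
A point $x$ satisfies $\mathsf R(\phi,\psi)$ when some path from $x$ satisfies $\phi$ at all its points and $\psi$ at its last point. We put $\mathsf E\phi=\mathsf R(\top,\phi)$ and $\mathsf A\phi=\neg\mathsf E\neg\phi$.

All our spaces are path-connected, so $\mathsf E$ and $\mathsf A$ mean "somewhere" and "everywhere". On graphs, $\mathsf R(\phi,\psi)$ is the SLCS formula $\phi\wedge\neg((\neg\psi)\,\mathcal U\,(\neg\phi))$.

**Definition 2.3.** The following languages are interpreted in topological models.

1. $L_\gamma$ has the Boolean connectives, the interior operator $\square$, and $\gamma$. A point $x$ satisfies $\gamma(\phi,\psi)$ when some path $\alpha$ from $x$ satisfies $\phi$ on $\alpha((0,1))$ and $\psi$ at $\alpha(1)$.
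2. $L_U$ has the Boolean connectives and the topological until. A point $x$ satisfies $\phi\,\mathcal U_T\,\psi$ when it lies in an open set whose points satisfy $\phi$ and whose boundary points satisfy $\psi$.

Note that $\mathsf R(\phi,\psi)$ is $\phi\wedge\gamma(\phi,\phi\wedge\psi)$, and that $\square\phi$ is $\phi\,\mathcal U_T\top$.

A *reduction* is a surjection $c:\Gamma\to G$ between graphs that preserves $\sim$ and has the following property: whenever $c(x)\sim v$, some walk from $x$ within $c^{-1}\{c(x),v\}$ ends in $c^{-1}(v)$. Coverings are reductions.

**Lemma 2.4.**

1. A point of a polyhedral model satisfies the same RL formulas as its cell does in the cell graph.
2. If $\phi$ denotes an open subset of a polyhedron, then $\mathsf R(\phi,\psi)$ is equivalent to $\phi\wedge\neg((\neg\psi)\,\mathcal U_T(\neg\phi))$.
3. If a valuation is pulled back along a reduction $c$, then $x$ and $c(x)$ satisfy the same RL formulas.

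Call an RL formula $\theta$ *guarded* if the first argument of each $\mathsf R$ is $\top$ or a disjunction of letters. Let $\theta^\circ$ result from $\theta$ by replacing each letter $p$ by $\square p$. Then $\theta^\circ$ is satisfiable on a space exactly when $\theta$ is satisfiable there with open regions. By Lemma 2.4(2), on polyhedra $\theta^\circ$ can be written both in $L_\gamma$ and in $L_U$ when $\theta$ is guarded.

## 3 The fundamental group of a model

In this section we show how a formula constrains the fundamental group of the space on which it holds.

**Definition 3.1.** The *clique complex* $|G|$ of a graph $G$ has a simplex for each clique. We write $\pi(G)$ for its fundamental group, and $\mathrm{St}(v)$ for the open star of a vertex. The graph is *simply connected* when $\pi(G)$ is trivial.

Recall that $\pi(G)$ consists of the closed walks at a base vertex, up to repetition of entries and the move $uvw\leftrightarrow uw$, where $\{u,v,w\}$ is a clique. The complex $|\Gamma_T|$ is the barycentric subdivision of $T$. Hence from any finite presentation of a group one can compute a cell graph with that fundamental group.

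**Lemma 3.2.** Images with $k\ge2$ are simply connected. In a cell graph, every closed walk of length four is null-homotopic.

**Definition 3.3.** Given a finite graph $G$, take a letter $p_v$ for each vertex $v$, read as "has colour $v$". Define the guarded formulas
$$
\begin{aligned}
\mathit{col}_G&=\mathsf A\bigvee_v p_v\ \wedge\bigwedge_{u\not\sim v}\mathsf A\neg\big(p_u\wedge\mathsf R(p_u\vee p_v,p_v)\big),\\
\mathit{go}(v)&=p_v,\\
\mathit{go}(v_0v_1\dots v_n)&=p_{v_0}\wedge\mathsf R\big(p_{v_0}\vee p_{v_1},\mathit{go}(v_1\dots v_n)\big),\\
\chi_G&=\mathit{col}_G\wedge\bigwedge_{u\sim v}\mathsf A\big(p_u\to \mathit{go}(uv)\big).
\end{aligned}
$$

The formula $\mathit{col}_G$ says that colours meet only as $G$ permits. The formula $\mathit{go}(c)$ says that the walk $c$ can be followed from the current point.

**Lemma 3.4.** Consider a model of $\mathit{col}_G$ and a space $X$, of one of the following kinds:

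- (a) a model on a polyhedron $X$ in which each $p_v$ is open;
- (b) a model on a finite graph $\Gamma$, with $X=|\Gamma|$;
- (c) an image with 1-adjacency, with $X$ the simply connected union of its unit edges and squares, provided all closed walks of length four in $G$ are null-homotopic.

Then there is a continuous $f:X\to|G|$ such that $H=f_*\pi_1(X)$ has these properties.

1. If $\chi_G$ holds, $H$ has finite index in $\pi(G)$. If moreover each $p_v$ is path-connected, $H=\pi(G)$.
2. If $c$ is a closed walk at $s$ and $\mathsf Ep_s\wedge\mathsf A(p_s\to \mathit{go}(c))$ holds, $H$ contains a conjugate of $[c]^m$ for some $m\ge1$.

**Example 3.5.** Let $G$ be the cycle of length five, so that $\pi(G)=\mathbb Z$. For an image, $H$ is trivial. Hence no image satisfies $\chi_G$, as claimed in the introduction.

## 4 Undecidability of bounded space

In this section we reduce the word problem to satisfiability. Lemma 3.4 shows that a loop which can always be followed in a box has finite order. Conversely, a trivial loop can be drawn.

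**Lemma 4.1.** Let $c$ be a null-homotopic closed walk at $o$ in $G$. There is a rectangular array of vertices of $G$ such that:

1. entries that are neighbours horizontally, vertically or diagonally are related by $\sim$;
2. the top row is $c$, up to repetitions;
3. the other three sides are constantly $o$.

Let $P(i,j)$ be such an array, with $0\le i\le l$ and $0\le j\le h$, and with top row $j=0$. Its *spin* in dimension $d\ge2$ is the colouring
$$(i,z)\mapsto P(i,\|z\|_\infty)\qquad\text{of}\qquad\{0,\dots,l\}\times\{-h,\dots,h\}^{d-1}.$$
Points that are $d$-adjacent receive related colours. The outer layer has colour $o$, and the axis $z=0$ reads the top row.

Fix a finitely presented group $B_0$ with $\Sigma_1^0$-complete word problem [17, Ch. 12], and put $B=B_0*\langle t\rangle$ with $t$ of infinite order. For a word $w$ in the generators of $B_0$, the commutator $wtw^{-1}t^{-1}$ is trivial if $w=1$, and has infinite order otherwise. Fix a cell graph $K$ with base vertex $o$ and $\pi(K)\cong B$. Let $c_w$ be a closed walk at $o$, computed from $w$, that represents this commutator.

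For $r\ge0$, form $G_r$ by gluing $r+1$ copies of $K$ at $o$ and adding vertices $s_0,\dots,s_r$ adjacent only to $o$. Write $c^i_w$ for $c_w$ in the $i$-th copy, and define
$$\theta_{r,w}=\mathit{col}_{G_r}\wedge\bigwedge_{i=0}^r\Big(\mathsf Ep_{s_i}\wedge\mathsf A\big(p_{s_i}\to \mathit{go}(s_i\,c^i_w\,s_i)\big)\Big).$$
The purpose of the $r+1$ copies is to exhaust the loops that the space itself provides.

**Proposition 4.2.**

1. If $w=1$, then $\theta_{r,w}$ holds in some $d$-dimensional image, for every $d\ge2$ and every adjacency. It also holds on every polyhedron of dimension at least two, in a polyhedral model with open regions.
2. If $w\ne1$, then $\theta_{r,w}$ holds in no model of kind (a), (b) or (c) for which $\pi_1(X)$ is generated by $r$ elements.

**Theorem 4.3.** Fix $d\ge2$, an adjacency, and a polyhedron $X$ of dimension at least two.

1. Satisfiability of RL formulas in $d$-dimensional images is $\Sigma^0_1$-complete.
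2. Satisfiability of RL formulas in polyhedral models on $X$ is $\Sigma^0_1$-complete.
3. Satisfiability in topological models on $X$ is $\Sigma^0_1$-hard, both for $L_\gamma$ and for $L_U$.

In each case a fixed finite set of letters suffices, and the valid formulas are not recursively enumerable.

The lower bounds pass to every language containing RL, such as SLCS on images and $L_\gamma$ on convex polyhedra. In particular, equivalence of queries is undecidable. Moreover, no computable function bounds the size of the smallest image that meets a satisfiable specification.

**Remark 4.4.** The dimension bound in items 1 and 2 is optimal. One-dimensional images, and the cell graphs of a fixed one-dimensional polyhedron, form classes of bounded tree-width that are definable in monadic second-order logic. That logic contains RL and is decidable over such classes [8].

## 5 Completeness in dimension three and above

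In this section we prove a converse to Lemma 3.4. A *tiling* of a $d$-manifold presents it as a finite cubical complex, whose $d$-cubes we call *voxels*. A tiling is obtained from any triangulation by cutting each $d$-simplex into $d+1$ cubes. To *subdivide* a tiling is to cut every voxel into $m^d$ equal ones. Two voxels are *face-adjacent* when they share a $(d-1)$-face. A *chain* is a sequence of voxels in which consecutive ones are face-adjacent.

**Definition 5.1.** A *$G$-colouring* assigns vertices of $G$ to voxels, so that intersecting voxels have related colours. A *region* is a maximal chain-connected set of voxels of one colour. The *region graph* joins two regions when they contain face-adjacent voxels. The colouring is *exact* when the colour map is an isomorphism from the region graph onto $G$.

In three dimensions, one can dig a tunnel through a region without disconnecting it.

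**Lemma 5.2.** Let $d\ge3$. Suppose a region of a $G$-colouring has two distinct neighbours of the same colour. Then some subdivision has a $G$-colouring whose region graph is obtained by identifying these two neighbours.

**Theorem 5.3.** Let $M$ be a manifold of dimension $d\ge3$ and $G$ a finite graph. Suppose some continuous $f:M\to|G|$ is surjective on fundamental groups. Then every tiling of $M$ has a subdivision with an exact $G$-colouring.

**Theorem 5.4.** Let $d\ge3$, and let $\phi$ be an RL formula.

1. $\phi$ is satisfiable in a polyhedral model on a $d$-manifold $M$ if and only if it is satisfiable on a finite graph $G$ for which some map $M\to|G|$ is surjective on fundamental groups.
2. For $k\ge2$, the following are equivalent: $\phi$ is satisfiable in a $d$-dimensional image with $k$-adjacency; in a polyhedral model on a convex $d$-polytope; on a finite simply connected graph.

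Model checkers can replace an image by a minimal model that satisfies the same reachability formulas [6]. We can now say which graphs arise when each node has its own colour.

**Corollary 5.5.** Let $d\ge3$ and $k\ge2$, and let $G$ be a finite graph, viewed as a model in which $p_v$ holds exactly at $v$.

1. $G$ is the adjacency graph of a partition of some $d$-dimensional image into connected sets if and only if $\pi(G)$ is trivial.
2. The same RL formulas are satisfied in $G$ as in some $d$-dimensional image if and only if $\pi(G)$ is finite.

Both properties of $G$ are undecidable.

**Remark 5.6.** Theorem 5.4 fails for the square. The complete graph $K_7$ is simply connected. It satisfies $\chi_{K_7}$ together with the statement that colours are mutually exclusive. A polyhedral model of these formulas on the square would give, by contracting the connected one-coloured parts of its cell graph, a planar graph of minimum degree at least six. No such graph exists.

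## 6 Classifying the logics of manifolds

In this section we compare different spaces, allowing arbitrary regions and the full languages.

**Definition 6.1.** A manifold $M$ *dominates* a manifold $N$ when there is a continuous $f:M\to N$ such that $f_*\pi_1(M)$ has finite index in $\pi_1(N)$.

**Theorem 6.2.** Let $M$ and $N$ be manifolds with $\dim M\ge3$. The following are equivalent.

1. $M$ dominates $N$.
2. Every $L_\gamma$ formula valid in all topological models on $M$ is valid in all those on $N$.
3. The same holds for $L_U$.
4. Every RL formula valid in all polyhedral models on $M$ is valid in all those on $N$.

A constant map shows that every manifold dominates those with finite fundamental group. We obtain the following analogue of the McKinsey–Tarski theorem.

**Corollary 6.3.** In each of the three settings of Theorem 6.2, all manifolds of dimension at least three with finite fundamental group have the same logic. It includes the logic of every other manifold of dimension at least three. In particular, cubes and spheres of all dimensions $d\ge3$ have one and the same logic.

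**Example 6.4.** A manifold dominates the torus $T^n$ exactly when its first Betti number is at least $n$. So, in dimension at least three, the logic determines that number, and $T^3,T^4,\dots$ have strictly decreasing logics.

The fundamental group alone does not determine the logic. Let $N$ be a regular neighbourhood, in a Euclidean space, of the 2-skeleton of $T^3$. Then $\pi_1(N)=\pi_1(T^3)$. If $T^3$ dominated $N$, there would be a self-map of $T^3$ of non-zero degree factoring through a 2-complex, which is impossible.

## 7 Unbounded space

Lemma 3.4 uses compactness. In this section we show that the hypothesis cannot be dropped.

**Theorem 7.1.** For $d\ge2$ and any adjacency, an RL formula is satisfiable on the infinite grid $\mathbb Z^d$ if and only if it is satisfiable on a finite graph. This problem is decidable.

**Theorem 7.2.** With arbitrary regions, all the spaces $\mathbb R^d$ with $d\ge3$ have the same $L_\gamma$-logic. It is strictly included in the logic of every manifold.

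## 8 Conclusions and Future Work

We have shown that reachability in a bounded space of dimension at least two cannot be axiomatised, and we have classified the resulting logics from dimension three on. The axioms of [4] remain sound for reasoning about meshes, but no effective addition makes them complete for a given shape of dimension at least two. For RL in dimension at least three, Theorem 5.4 says exactly what they miss.

Three questions are not answered here. We do not know whether the logic of Theorem 7.2 is decidable. We have no analogue of Theorem 5.4 in the plane, where planarity adds to the constraints of the fundamental group. Finally, $L_\gamma$ detects dimension in polyhedral models, and it is natural to ask whether dimension and domination together classify those logics.

## A Proofs

**Proof (of Lemma 2.4).** Items 1 and 3 are inductions on formulas, in which only $\mathsf R$ needs an argument.

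*Item 1.* The cells met by a path form a connected subgraph of $\Gamma_T$. Otherwise the image of the path would split into two non-empty sets, each disjoint from the closure of the other. Conversely, points of two comparable cells are joined by a segment inside the union of these cells.

*Item 2.* Let $O$ be the open set denoted by $\phi$, and let $O_x$ be the component of a point $x\in O$. It is open and path-connected, and its boundary misses $O$. If no point of $O_x$ satisfies $\psi$, then $O_x$ witnesses $(\neg\psi)\,\mathcal U_T(\neg\phi)$ at $x$. Conversely, if $A$ is a witness, then $A\cap O$ is open and closed in $O$. So $A$ contains $O_x$, and no point of $O_x$ satisfies $\psi$.

*Item 3.* Walks of $\Gamma$ are mapped to walks of $G$. A walk of $G$ from $c(x)$ is lifted one step at a time, to a walk from $x$ that visits the same colours and ends in the same colour. ∎

**Proof (of Lemma 3.2).** An edge of an image that changes $j\ge2$ coordinates forms a triangle with an edge changing $j-1$ coordinates and an edge changing one. So every closed walk is homotopic to one made of unit edges. The unit edges and squares form the 2-skeleton of a box, which is simply connected. For $k\ge2$, each unit square is a clique.

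Now take a closed walk $\sigma_1\sigma_2\sigma_3\sigma_4\sigma_1$ in a cell graph. If $\sigma_1\sim\sigma_3$ or $\sigma_2\sim\sigma_4$, it splits into two closed walks lying in cliques. Otherwise, up to renaming, $\sigma_1$ and $\sigma_3$ are both faces of $\sigma_2$ and of $\sigma_4$. Then $\sigma_2\cap\sigma_4$ is a simplex comparable with all four, and the walk lies in a cone. ∎

**Proof (of Lemma 3.4).** We first construct $f$ so that:

> ($*$) points of colour $v$ are mapped into $\mathrm{St}(v)$, and paths of the model within $p_u\vee p_v$ are mapped into $\mathrm{St}(u)\cup\mathrm{St}(v)$.

In case (a), $\mathit{col}_G$ implies that the colours of a point form a non-empty clique. Give $f(x)$ barycentric coordinates proportional to the distances from $x$ to the complements of the $p_v$, taking the value 1 for an empty complement. Then $f^{-1}(\mathrm{St}(v))$ is exactly $p_v$.

In case (b), the colours occurring on a clique of $\Gamma$ form a clique of $G$. Send each vertex to the barycentre of its colours, and extend affinely. If the sum of the $u$- and $v$-coordinates is positive at both ends of an edge, it is positive along the edge. This gives ($*$).

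In case (c), define $f$ on edges as in (b). Choose one colour at each corner of a unit square. The image of the boundary of the square is homotopic to the resulting closed walk of length four. Hence $f$ extends over the square.

Let $Y\to|G|$ be the connected covering that corresponds to $H$, and let $\tilde f:X\to Y$ be a lift of $f$. For a point $x$ of colour $v$, let $\lambda(x,v)$ be the unique vertex over $v$ whose open star contains $\tilde f(x)$. The compact set $\tilde f(X)$ lies in a finite subcomplex. So the set $S$ of all the $\lambda(x,v)$ is finite.

For $u\sim v$, the preimage of $\mathrm{St}(u)\cup\mathrm{St}(v)$ is the disjoint union of the open sets $\mathrm{St}(\tilde u)\cup\mathrm{St}(\tilde v)$, where $\tilde u\tilde v$ ranges over the lifts of the walk $uv$. Suppose a path within $p_u\vee p_v$ leads from $x$ of colour $u$ to $y$ of colour $v$. By ($*$), its image under $\tilde f$ stays in one of these sets. Hence the lift of $uv$ from $\lambda(x,u)$ ends at $\lambda(y,v)$. By induction, if $c$ is a walk from $u$ and $x$ satisfies $\mathit{go}(c)$, then the lift of $c$ from $\lambda(x,u)$ ends in $S$.

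*Item 1.* The set $S$ is non-empty and closed under neighbours, so it contains every vertex of $Y$. The covering is therefore finite, and $H$ has finite index. If $p_v$ is path-connected, the case $u=v$ above shows that $S$ has only one vertex over $v$. Then the covering has one sheet.

*Item 2.* Lifting $c$ maps the finite non-empty set of vertices of $S$ over $s$ into itself. So some $c^m$ with $m\ge1$ has a closed lift. This means that a conjugate of $[c]^m$ lies in $H$. ∎

**Proof (of Lemma 4.1).** Take a sequence of moves leading from $c$ to the constant walk. By repeating entries, write all the walks in it as rows of one sufficiently large length.

Call it a *change* to replace an inner entry $x$ of a row by $x'$, where the neighbours $u,w$ of that entry make $\{u,x,x'\}$ and $\{x,x',w\}$ cliques. Two rows that differ by a change satisfy condition 1 when stacked.

The change $uuw\leftrightarrow uww$ moves the boundary between two constant blocks. Such changes link any two rows that represent the same walk up to repetitions. The move $uvw\leftrightarrow uw$ is realised by the change $uvw\leftrightarrow uuw$. So a sequence of changes leads from a row for $c$ to the constant row. The first and last entries remain $o$ throughout. Stack these rows. ∎

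**Proof (of Proposition 4.2).**

*Item 1.* For each $i$, apply Lemma 4.1 to $c_w^i$ in the $i$-th copy of $K$. Surround the left, right and bottom sides of the array by a frame of colour $s_i$, and then by a frame of colour $o$. Place the $r+1$ arrays side by side, padded below with $o$, and take the spin.

Adjacent points have related colours, so $\mathit{col}_{G_r}$ holds for every adjacency. The points of colour $s_i$ form the outer layer of a box. This layer is connected under 1-adjacency, because $d\ge2$. From any of its points one can reach the axis and then follow $s_ic_w^is_i$ along it. So $\theta_{r,w}$ holds.

Now take a polyhedron of dimension $d\ge2$. The interior of a $d$-simplex of a triangulation is open in it. Place the spun box well inside that interior, in suitable affine coordinates. Let $p_v$ be the union of the open cubes of side $3/2$ centred at the points of colour $v$. Add to $p_o$ the complement of the union of the closed unit cubes centred at the points of the box.

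These sets are open and polyhedral, and they cover the space. Two of the open cubes meet only if their centres are $d$-adjacent. The added part of $p_o$ meets only cubes of the outer layer. So sets of unrelated colours are disjoint, and $\mathit{col}_{G_r}$ holds. The segment between 1-adjacent points of colours $u$ and $v$ lies within $p_u\vee p_v$, so the remaining conjuncts hold as before.

*Item 2.* A cycle of length four in $G_r$ lies in one copy of $K$. By Lemma 3.2, the proviso of case (c) is therefore met. The group $\pi(G_r)$ is the free product of $r+1$ copies of $B$. Let $H$ be as in Lemma 3.4; it is generated by $r$ elements.

Each $[c^i_w]$ has infinite order. By Lemma 3.4(2), for every $i$ the group $H$ meets some conjugate of the $i$-th factor non-trivially. By the Kurosh subgroup theorem, $H$ is a free product of at least $r+1$ non-trivial groups. By Grushko's theorem, the least number of generators is additive under free products (see [15] for both). So $H$ needs at least $r+1$ generators, a contradiction. ∎

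**Proof (of Theorem 4.3).** For images take $r=0$. For $X$ take $r$ such that $\pi_1(X)$ is generated by $r$ elements. By Proposition 4.2, in each of the three settings $w=1$ is equivalent to the satisfiability of a formula computed from $w$:

- For images, the formula is $\theta_{0,w}$. Use case (b) and Lemma 3.2 if $k\ge2$, and case (c) if $k=1$.
- For polyhedral models, it is $\theta_{r,w}$. Use Lemma 2.4(1) and case (b), noting that $|\Gamma_T|$ is homeomorphic to $X$.
- For topological models, it is $\theta_{r,w}^\circ$, written in $L_\gamma$ or in $L_U$. Use case (a).

The letters depend only on $r$. Validity is thus $\Pi^0_1$-hard, hence not recursively enumerable.

For the upper bounds, enumerate models and check the formula on each. For item 2, fix a triangulation of $X$. Every other triangulation is refined by an iterated derived subdivision of this one [10, Ch. 1], and that is isomorphic to an iterated barycentric subdivision. So it suffices to enumerate valuations on the latter. ∎

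**Proof (of Lemma 5.2).** Let the region $A$ have distinct neighbours $C$ and $C'$ of colour $b$. Choose a chain $\sigma_0,\dots,\sigma_{n+1}$ of distinct voxels with $\sigma_0\in C$, $\sigma_{n+1}\in C'$ and the others in $A$. Cut every voxel into $3^d$ small ones, indexed by $\{0,1,2\}^d$. For $1\le i\le n$, give colour $b$ to three small voxels of $\sigma_i$: the central one, and those at the centres of the faces shared with $\sigma_{i-1}$ and $\sigma_{i+1}$.

A recoloured voxel meets only small voxels of $\sigma_0,\dots,\sigma_{n+1}$. These have colour $b$ or the colour of $A$. So we still have a $G$-colouring. The recoloured voxels join $C$ to $C'$ and meet no region other than $A$, $C$ and $C'$.

In each $\sigma_i$, the small voxels with at least two coordinates different from 1 keep their colour. Each of them is chained to a corner within this set. Since $d\ge3$, the set contains all the small voxels along the edges of $\sigma_i$, so it is chain-connected. Any other small voxel that keeps its colour is the centre of a face, and is face-adjacent to this set. Finally, every face-adjacency between old voxels persists between their corners. So the remainder of $A$ is a single region, and no contact is lost. ∎

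**Proof (of Theorem 5.3).** We may assume that $G$ has an edge. Walks of colours are taken up to repetitions.

*Step 1: a first colouring.* Subdivide until $f$ maps each voxel $\sigma$ into an open star $\mathrm{St}(c(\sigma))$. Intersecting open stars have related centres, so $c$ is a $G$-colouring. Fix a voxel $\sigma_0$, of colour $o$.

By general position, every loop of $M$ at the centre of $\sigma_0$ is homotopic to a loop through the centres and shared faces of a closed chain. For $u\sim v$, the set $\mathrm{St}(u)\cup\mathrm{St}(v)$ is simply connected. Hence the image of that loop under $f$ is homotopic to the walk of colours of the chain. As $f_*$ is surjective, every element of $\pi(G)$ is represented by the colours of a closed chain at $\sigma_0$.

*Step 2: inserting pictures.* Choose a spanning tree of $G$, and let $t_v$ be the walk in it from $o$ to $v$. For each edge $e=uv$, put $c_e=t_u\cdot uv\cdot t_v^{-1}$. By Step 1, $c_e$ is homotopic to the walk of colours $b_e$ of a closed chain at $\sigma_0$.

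Apply Lemma 4.1 to each $c_eb_e^{-1}$. Place the arrays side by side, padded with $o$, take the spin, and pad it with $o$ to a cube. Subdivide the tiling accordingly, and recolour $\sigma_0$ with this cube. Its outer layer still has colour $o$, so we have a $G$-colouring. Let $O$ be the region containing that layer.

The region graph has a closed walk at $O$ with colours $b_e$, since the old chain can cross $\sigma_0$ within the outer layer. It also has a closed walk at $O$ with colours $c_eb_e^{-1}$. This one runs along the axis between the two side columns of the corresponding array, whose spins belong to $O$.

*Step 3: folding.* Apply Lemma 5.2 as long as possible. Each application lowers the number of regions and preserves the closed walks of Step 2. At the end, no region has two distinct neighbours of the same colour. So a walk in the region graph is determined by its colours and either one of its endpoints.

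Consider the closed walk at $O$ with colours $c_eb_e^{-1}$. Its final part has colours $b_e^{-1}$ and ends at $O$, so it is the reverse of the closed walk with colours $b_e$. Hence its initial part, with colours $c_e$, is closed at $O$.

In particular, for every $v$ there is a walk from $O$ with colours $t_v$. Let $A_v$ be its endpoint. For $e=uv$, the closed walk with colours $c_e$ shows that $A_u$ and $A_v$ are neighbours. Conversely, any neighbour of $A_u$ has some colour $v$ adjacent to $u$, and so equals $A_v$. The region graph is connected, so the $A_v$ are all the regions. The colouring is exact. ∎

**Proof (of Theorem 5.4).**

*Item 1.* Given a polyhedral model on $M$, take for $G$ its cell graph, for which $|G|$ is homeomorphic to $M$. Conversely, given $G$, take an exact colouring by Theorem 5.3. Give each open face of the cubical complex the colour of one voxel containing it, and triangulate compatibly.

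Comparable cells take their colours from intersecting voxels, so their colours are related. Each cell is joined, within its own colour, to the interior of the voxel from which it took that colour. A face shared by two face-adjacent voxels has the colour of one of them. By exactness, the colour map from the cell graph to $G$ is therefore a reduction. Lemma 2.4(1,3) gives a polyhedral model of $\phi$.

*Item 2.* A convex polytope is a simply connected manifold, so item 1 identifies the second and third conditions. Images are simply connected by Lemma 3.2, so the first condition implies the third. Finally, let $G$ be simply connected. Apply Theorem 5.3 to a constant map on the cube, tiled by a single voxel. The subdivision is a box, and its exact colouring is a reduction onto $G$ for every adjacency. ∎

**Proof (of Corollary 5.5).** In both items, the image in question satisfies $\chi_G$ and is simply connected. Necessity follows from Lemma 3.4(1).

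If $\pi(G)$ is trivial, an exact colouring of a box is the required partition. If $\pi(G)$ is finite, the universal cover of $|G|$ is the clique complex of a finite simply connected graph $\tilde G$. Colour a box exactly by $\tilde G$, and apply Lemma 2.4(3) to this colouring and to the covering $\tilde G\to G$.

Triviality and finiteness of finitely presented groups are undecidable, by the Adian–Rabin theorem [15]. ∎

**Proof (of Theorem 6.2).** We argue with satisfiable formulas.

*Each of 2, 3, 4 implies 1.* Let $G$ be the cell graph of a triangulation of $N$, and identify $|G|$ with $N$. The open polyhedral regions $p_v=\mathrm{St}(v)$ satisfy $\chi_G$. Indeed, stars of unrelated vertices are disjoint, and the union of the stars of related vertices is path-connected. So, according to the case, $\chi_G^\circ$ holds in a topological model on $M$, or $\chi_G$ holds in a polyhedral model on $M$. Lemma 3.4(1), in case (a) or (b), yields a dominating map $M\to|G|=N$.

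*1 implies 4.* Let $\phi$ be satisfied in a polyhedral model on $N$, with cell graph $G$. A dominating map $M\to|G|$ lifts to a map into a finite cover $|G'|$ that is surjective on fundamental groups. By Lemma 2.4, $\phi$ is satisfiable on $G'$. By Theorem 5.4(1), it is satisfiable in a polyhedral model on $M$.

*1 implies 2 and 3.* A map is *light* if its fibres are totally disconnected. We use two published results.

> **Walsh [22].** Let $M,N'$ be manifolds with $\dim N'\ge\dim M\ge3$. If $f:M\to N'$ is continuous and $f_*\pi_1(M)$ has finite index in $\pi_1(N')$, then $f$ is homotopic to a light open surjection.
>
> **Floyd [11].** A light open continuous surjection $g$ between compact, connected, locally connected metric spaces *lifts paths*: for every point $x$ and every path $\alpha$ from $g(x)$, there is a path $\beta$ from $x$ with $g\beta=\alpha$.

Put $N'=N\times S^{\dim M}$. The sphere is simply connected, so $M$ dominates $N'$. Take a light open surjection $M\to N'$ and compose it with the projection onto $N$. The result $h:M\to N$ is a continuous surjection that is open, closed and lifts paths.

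Pull a valuation back along $h$. We show by induction that $x$ and $h(x)$ satisfy the same formulas.

- The case of $\square$ holds because $h$ is continuous and open.
- The case of $\gamma$ holds because $h$ maps paths to paths and lifts paths.
- If the open set $A$ witnesses $\phi\,\mathcal U_T\,\psi$ at $h(x)$, then $h^{-1}(A)$ is a witness at $x$, since its boundary is mapped into that of $A$. Conversely, let $A'$ be a witness at $x$. Then $h(A')$ is open. As $h$ is closed, each boundary point of $h(A')$ is the image of a point in the closure of $A'$. That point is not in $A'$, so it is a boundary point of $A'$. Hence $h(A')$ is a witness at $h(x)$.

So every formula satisfiable on $N$ is satisfiable on $M$. ∎

**Proof (of Theorem 7.1).** Let $\phi$ be satisfiable on some graph. Identify points that satisfy the same subformulas of $\phi$, and join two classes when they have adjacent members. Truth of subformulas is preserved. Indeed, walks are mapped to walks, and in the other direction $\mathsf R(\xi,\psi)$ propagates from a point to all its neighbours that satisfy $\xi$. The quotient is connected and has at most $2^{|\phi|}$ vertices. This proves one implication, and shows that satisfiability on finite graphs is decidable.

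For the converse, we construct a reduction from $\mathbb Z^2$ onto a given finite graph $G$. For $d>2$, ignore the other coordinates. Rows of index at most 0 have a constant colour $o$. Each later row arises from the previous one by a change, as in the proof of Lemma 4.1. So every row has finitely many constant blocks.

Proceed in rounds. In each round, treat every block present at its start and every neighbour $v$ of the colour $u$ of that block. First widen the block to length at least three, by shifting the boundaries on its right, rightmost first. Then apply the change $uuu\to uvu$, and let the left part continue the block.

No block ever disappears, and each overlaps its continuation in the next row. So every point of colour $u$ is joined, by unit steps in its own colour, to a point next to any given neighbouring colour. The colouring is a reduction for every adjacency, and Lemma 2.4(3) applies. ∎

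**Proof (of Theorem 7.2).** As in the proof of Theorem 6.2, a continuous open surjection that lifts paths preserves $L_\gamma$ formulas. Call such a map *good*.

Let $N$ be a manifold whose fundamental group has $g\ge1$ generators. Put $M=\Sigma_g\times S^1$, where $\Sigma_g$ is the closed orientable surface of genus $g$. Mapping $M$ to $\Sigma_g$, then to a wedge of $g$ circles, then to $N$, shows that $M$ dominates $N$. So there is a good map $h:M\to N$. The universal cover of $M$ is $\mathbb R^3$, and the covering map is good. Hence the logic of $\mathbb R^3$ is included in that of $N$.

For $N=T^d$, lift $h$ to a map $\mathbb R^3\to\mathbb R^d$ of universal covers. The lifted map is open. To lift a path along it, project the path to $T^d$, lift it to $M$, and then lift it to $\mathbb R^3$. Uniqueness of lifts in $\mathbb R^d\to T^d$ shows that the result covers the original path. Path lifting also gives surjectivity, so the map is good. For $d\ge3$ the projection $\mathbb R^d\to\mathbb R^3$ is good too, and the two logics coincide.

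For strictness, take $w\ne1$. By Proposition 4.2(2), $\theta_{g,w}^\circ$ is unsatisfiable on $N$. Now take the reduction $\mathbb Z^3\to G_g$ from the proof of Theorem 7.1, and thicken each point to an open cube of side $3/2$. Sets of unrelated colours are disjoint, and every walk of $G_g$ can be followed from every point of its initial colour. So $\theta^\circ_{g,w}$ is satisfiable on $\mathbb R^3$. ∎
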